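\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks

\title{New Physics in the Far Tail of the Top Quark Lineshape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The momentum dependence of the top quark width has been proposed as a probe of SMEFT interactions at a muon collider. We show that the lineshape is far more sensitive at multi-TeV invariant masses than near the resonance. For a top quark produced by the hypercharge dipole operator, the running width appears gauge-invariantly in the numerator of the lineshape and generates a long tail. We derive the tails of the $bW$, $tZ$ and $th$ systems in closed form for both electroweak dipoles, at tree level and leading power, including interference and irreducible backgrounds. With $10~\text{ab}^{-1}$ at 10~TeV, a 20\% efficiency and statistical errors only, five weighted moments give the projected 95\% CL intervals $C_{tB}\in[-1.2,2.1]\times10^{-3}~\text{TeV}^{-2}$ and $C_{tW}\in[-1.8,4.6]\times10^{-3}~\text{TeV}^{-2}$. At equal efficiency these are 4 and 2.5 times narrower than the intervals from the $t\bar th$ rate, the strongest muon collider probe known to us. At 12\% efficiency both gains are 1.8. The earlier lineshape bound on a common coefficient improves by about two orders of magnitude.
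\end{abstract}

\section{Introduction}
The invariant mass distribution of an unstable particle contains more information than its mass and lifetime. Away from the peak it reflects how the production and decay amplitudes vary with virtuality. Heavy new physics, described by the Standard Model Effective Field Theory (SMEFT), changes this variation. The top quark is a natural place to look for such a change, because its width grows as the third power of its mass.

Englert, Naskar and Spannowsky~\cite{ENS} explored this idea by inserting a momentum-dependent width, taken from the SMEFT self-energy, into the denominator of the top propagator. For a common coefficient $C_{tX}=C_{tW}=C_{tB}=C_{tG}=C_{t\phi}$, their best lineshape bound is
\begin{equation}
C_{tX}\in(-0.20,\,0.18)~\text{TeV}^{-2}
\label{eq:ens}
\end{equation}
at a 10~TeV muon collider with $10~\text{ab}^{-1}$. This is weaker than their bounds from the $t\bar t$ cross section. There is also a difficulty of principle: a self-energy depends on the gauge away from the complex pole~\cite{GG}. Gauge-invariant descriptions of off-shell top quarks exist for SMEFT single-top production~\cite{NS} and for boosted tops in the Standard Model (SM)~\cite{Hoang}.

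Much stronger projections for the electroweak dipoles come from another process. Han, Liu and Wang~\cite{HLW} found that their interference with the SM grows with energy in $\mu^+\mu^-\to t\bar th$. Urcelay, Bouzas and Larios~\cite{UBL} recently surveyed six production modes and confirmed that the $t\bar th$ rate is the most sensitive. For the same collider they obtain
\begin{equation}
C_{tB}\in[-0.003,\,0.011]~\text{TeV}^{-2},\qquad C_{tW}\in[-0.004,\,0.013]~\text{TeV}^{-2}.
\label{eq:ubl}
\end{equation}
These are the best muon collider projections at this energy that we know of; see also Refs.~\cite{CG,Spor}. Related energy growth has been studied in top scattering~\cite{MMM} and for the muon and bottom dipoles~\cite{BP,Barducci}.

In this work we connect the two approaches and improve on both. The $t\bar th$ signal is one component of the far tail of the top lineshape. It carries a quarter of the squared dipole amplitude, and the rest lies in the $bW$ and $tZ$ channels. We compute the differential distributions of all three analytically and turn them into bounds. The use of longitudinal gauge bosons in place of Higgs bosons~\cite{HLRR} and of event weights~\cite{AS,DN,DPVZ} are established ideas. Our contributions are the closed-form distributions, their relation to the running width, and the resulting sensitivity. No events are simulated. Our numbers follow by arithmetic from the formulae below.

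Section~\ref{sec:shape} identifies the observable role of the running width and presents the distributions. Section~\ref{sec:bounds} checks them against published cross sections and derives the bounds. We conclude in Section~\ref{sec:conc}. The amplitudes and integrals are worked out in Appendices~\ref{app:amp} and~\ref{app:int}.

\section{The Top Lineshape away from the Resonance}
\label{sec:shape}
We use the Warsaw basis~\cite{Warsaw}, with $D_\mu=\partial_\mu+igT^IW^I_\mu+ig'YB_\mu$ and
\begin{equation}
\mathcal L\supset-y\,\bar Qt_R\tilde\phi+C_{tB}\,\bar Q\sigma^{\mu\nu}t_R\tilde\phi B_{\mu\nu}+C_{tW}\,\bar Q\sigma^{\mu\nu}\tau^It_R\tilde\phi W^I_{\mu\nu}+\text{h.c.}
\end{equation}
The other two operators of Ref.~\cite{ENS} can be dropped here. $\mathcal O_{tG}$ does not enter our processes at tree level. $\mathcal O_{t\phi}$ shifts the Higgs coupling by a relative amount of order $C_{t\phi}v^2$, which is below $10^{-3}$ for the values of $C_{tX}$ that we reach.

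The beams are unpolarised, with total momentum $P$ and $s=P^2$. We label the muon chirality by $\chi=L,R$ and denote the muon current by $L^\mu$. The muon and bottom quark are massless.

\subsection{An observable running width}
\label{sec:running}
Consider $\mu^+\mu^-\to bW^+\bar t$ with real $C_{tB}$, and let $q=p_b+p_W$ and $M^2=q^2$. The operator $\mathcal O_{tB}$ has no vertex with a $W$ field. The only tree diagrams containing it are therefore those in which it produces $t^*\bar t$, followed by $t^*\to bW^+$. Their sum is the complete amplitude at order $C_{tB}$, and hence gauge invariant. Up to a phase and terms of order $m_Z^2/s$, it reads
\begin{equation}
\mathcal M=\frac{gv\,d_\chi}{s}\,\frac{\bar u_b\,\slashed\varepsilon^*P_L(\slashed q+m_t)\slashed P\slashed L\,v_{\bar t}}{M^2-m_t^2+im_t\Gamma_t},\qquad d_\chi=g'Y_\chi C_{tB}.
\end{equation}
The constant $\Gamma_t$ only regulates the pole. Integrating over the $bW$ phase space replaces the decay part of $|\mathcal M|^2$ by $2\,\slashed qP_L\,\Gamma(M)/M$, where
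\begin{equation}
\Gamma(M)=\frac{M^3}{16\pi v^2}\Big(1-\frac{m_W^2}{M^2}\Big)^2\Big(1+\frac{2m_W^2}{M^2}\Big)
\end{equation}
is the tree-level width of a top quark of mass $M$. Next,
\[
(\slashed q+m_t)\,\slashed qP_L\,(\slashed q+m_t)=M^2\slashed qP_R+m_t^2\slashed qP_L+m_tM^2 .
\]
Averaging over the production angles in the centre-of-mass frame gives $L^iL^{j*}\to\frac23s\,\delta^{ij}$, and the $\gamma_5$ terms drop out. For antitop momentum $(E,\mathbf p)$ we have $\sum_i\slashed P\gamma^i(\slashed p-m_t)\gamma^i\slashed P=s(3E\gamma^0+\mathbf p\cdot\boldsymbol\gamma+3m_t)$. Taking the trace, with $E_q=\sqrt s-E$, we find the $C_{tB}^2$ term of the lineshape:
\begin{equation}
\frac{d\sigma}{dM^2}=\sum_\chi\frac{d_\chi^2v^2|\mathbf p|}{4\pi^2s^{3/2}}\,\frac{\Gamma(M)}{M}\,
\frac{(M^2+m_t^2)(3EE_q-\mathbf p^2)+6m_t^2M^2}{(M^2-m_t^2)^2+m_t^2\Gamma_t^2}.
\label{eq:exact}
\end{equation}
The full running width appears in the numerator. This differs from SM production, where two of its three powers of mass represent the Yukawa coupling and do not grow with $M$~\cite{Nason}. In Eq.~\eqref{eq:exact} the growth of the numerator cancels the fall of the propagator. With $\xi=M^2/s$,
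\begin{equation}
\frac{d\sigma}{d\xi}\to\sum_\chi\frac{d_\chi^2\,s}{256\pi^3}(1-\xi)^2(1+2\xi)\qquad(M\gg m_t).
\label{eq:plateau}
\end{equation}
The tail integrates to $\sum_\chi d_\chi^2s/(512\pi^3)$ and the peak to $\sum_\chi d_\chi^2v^2/(8\pi)$. Their ratio is $s/(8\pi v)^2$, which equals 2.6 at 10~TeV. Most of this lineshape thus lies far above the resonance.

\subsection{Higgs and longitudinal gauge bosons}
We now include $C_{tW}$ and the SM amplitude, with all non-resonant diagrams. In the tail all pair masses are large. We can then neglect particle masses and replace $W_L$ and $Z_L$ by Goldstone bosons~\cite{ET}. Label the quark, the antitop and the boson by 1, 2 and 3, and write
\begin{equation}
s_{12}=zs,\qquad s_{23}=xrs,\qquad s_{13}=M^2=x\bar rs,\qquad x=1-z .
\end{equation}
A bar on a kinematic variable denotes its complement, $\bar r=1-r$. Let $j$ be the incoming lepton of positive helicity, which is the $\mu^+$ for $\chi=L$ and the $\mu^-$ for $\chi=R$, and let $k$ be the other. We set $u=(1+\cos\theta_{3j})/2$. The angle $\psi$ is the azimuth of the beam around the boson direction, measured from the event plane. Including flux, spin average and colour,
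\begin{equation}
d\sigma=\frac{1}{256\pi^3s}\sum_\chi\rho\;x\,dz\,dr\,du,\qquad \rho=\frac{3s}{4}\int\frac{d\psi}{2\pi}|\mathcal M|^2,\qquad z,r,u\in[0,1].
\label{eq:measure}
\end{equation}

For a left-handed quark $q=t_L$ or $b_L$, the couplings enter through
\begin{equation}
\begin{gathered}
G_t=\tfrac23g'^2Y_\chi,\qquad G_q=\tfrac16g'^2Y_\chi+g^2T^3_\chi T^3_q,\\
\delta=s\,\big(g'Y_\chi C_{tB}+2gT^3_\chi T^3_qC_{tW}\big).
\end{gathered}
\label{eq:couplings}
\end{equation}
Appendix~\ref{app:amp} shows that the amplitude to produce $q$, the antiparticle of $t_R$ and a complex scalar is
\begin{equation}
\mathcal M=\frac{2}{\sqrt s}\Big[u\,e^{i\psi}H_+-\sqrt{u\bar u}\,H_0+\bar u\,e^{-i\psi}H_-\Big],
\label{eq:amp}
\end{equation}
where
\begin{equation}
\begin{gathered}
H_+=y\,\frac{G_tr+G_q\bar r}{\sqrt{r\bar r}}-2\delta\sqrt{r\bar r},\qquad H_-=2\delta z\sqrt{r\bar r},\\
H_0=y\,\frac{G_t-G_q}{\sqrt z}+2\delta\sqrt z\,(r-\bar r).
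\end{gathered}
\end{equation}
The corresponding density is
\begin{equation}
\rho_S=3\big(u^2|H_+|^2+u\bar u|H_0|^2+\bar u^2|H_-|^2\big).
\label{eq:rhoS}
\end{equation}
For $q=b_L$ this describes $b\bar tW_L^+$, and $t\bar bW_L^-$ follows by CP conjugation. For $q=t_L$ the rate is shared equally between $h$ and $Z_L$. The CP-conjugate helicity configuration adds the same rate with $r\leftrightarrow\bar r$ and $u\leftrightarrow\bar u$. For observables symmetric under these exchanges, $t\bar th$ and $t\bar tZ_L$ are therefore each described by one copy of $\rho_S$.

Integrating over $u$ gives the Dalitz distribution
\begin{equation}
\begin{split}
\int du\,\rho_S={}&y^2\Big[\frac{(G_tr+G_q\bar r)^2}{r\bar r}+\frac{(G_t-G_q)^2}{2z}\Big]\\
&-2y(G_t+G_q)\,\text{Re}\,\delta+2|\delta|^2(z+2x^2r\bar r).
\end{split}
\label{eq:dalitz}
\end{equation}
One more integration gives the change of the $bW^+$, $tZ$ or $th$ lineshape,
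\begin{equation}
\frac{d\Delta\sigma}{d\xi}=\frac{1}{256\pi^3s}\sum_\chi\Big[-2y(G_t+G_q)(1-\xi)\,\text{Re}\,\delta+(1-\xi)^2(1+2\xi)\,|\delta|^2\Big].
\label{eq:lineshape}
\end{equation}
For $C_{tW}=0$ the last term reproduces Eq.~\eqref{eq:plateau}, which was derived without Goldstone bosons. The interference in Eq.~\eqref{eq:dalitz} is uniform over the Dalitz plot, while the SM term is concentrated at its edges. A total rate does not exploit this difference.

\subsection{Transverse gauge bosons}
Transverse $W$ and $Z$ bosons form an irreducible background. Dipole amplitudes with such a boson need a Higgs vacuum expectation value, so they do not contribute at leading power.

Let $e_i$ be the coupling for emission from leg $i\in\{1,2,j,k\}$, multiplied by the coupling of the remaining four-fermion process. All legs count as outgoing, so that $\sum_ie_i=0$. Define
\begin{equation}
\Phi=e_2\bar r-e_1r,\qquad\Psi=e_ju-e_k\bar u .
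\end{equation}
For a left-handed quark line, summed over boson helicities, Appendix~\ref{app:amp} gives
\begin{equation}
\begin{split}
\rho_T=\frac{6}{zx^2}\Big\{&\big[(1+z^2)(\bar u^2r^2+u^2\bar r^2)+8z\,u\bar u\,r\bar r\big]\Big[\frac{z\Phi^2}{r\bar r}+\frac{\Psi^2}{u\bar u}\Big]\\
&+4z(1+z)(\bar ur+u\bar r)\,\Phi\Psi\Big\}.
\end{split}
\label{eq:rhoT}
\end{equation}
A right-handed quark line follows by exchanging the labels 1 and 2. For $b\bar tW^+$ the couplings are
\begin{equation}
(e_1,e_2,e_j,e_k)=\frac{g}{\sqrt2}\big(G_{t_L},\,-G_{b_L},\,G_{b_L}-G_{t_L},\,0\big).
\label{eq:eW}
\end{equation}
For $t\bar tZ$, let $a=T^3-Q\sin^2\theta_W$ and $g_Z^2=g^2+g'^2$. Let $G$ be $G_{t_L}$ for a left-handed top and $G_t$ for a right-handed one. Then $e_1=-e_2=g_ZGa_t$ and $e_{\mu^+}=-e_{\mu^-}=g_ZGa_\mu$. In all four chirality combinations this gives
\begin{equation}
(\Phi^2,\ \Psi^2,\ \Phi\Psi)=g_Z^2G^2\big(a_t^2,\ a_\mu^2,\ |a_ta_\mu|\big).
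\label{eq:eZ}
\end{equation}
With photon couplings, the $\Phi^2$ and $\Psi^2$ terms of Eq.~\eqref{eq:rhoT} reduce to the standard final-state and initial-state radiation spectra.

\section{New Physics Sensitivity at a Muon Collider}
\label{sec:bounds}
We take $\sqrt s=10$~TeV and $\mathcal L=10~\text{ab}^{-1}$, with the rounded inputs $g^2=0.42$, $g'^2=0.3\,g^2$ and $y=1$. The Wilson coefficients are real unless stated otherwise, and are quoted in $\text{TeV}^{-2}$. It is convenient to define
\begin{equation}
c_B=\frac{g's\,C_{tB}}{g^2}=84.5\,C_{tB},\qquad c_W=\frac{s\,C_{tW}}{g}=154.3\,C_{tW},\qquad c_\pm=\frac{c_B\pm c_W}{2}.
\end{equation}
In units of $g^2$, Eq.~\eqref{eq:couplings} becomes
\begin{equation}
\begin{array}{l|ccc}
 & G_t & G_q & \delta\\\hline
\chi=R,\ q=t_L\text{ or }b_L & -0.2 & -0.05 & -c_B\\
\chi=L,\ q=t_L & -0.1 & -0.275 & -c_+\\
\chi=L,\ q=b_L & -0.1 & +0.225 & -c_-
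\end{array}
\label{eq:numbers}
\end{equation}

\subsection{Total Rates}
We first compare with published Monte Carlo results. Integrating Eq.~\eqref{eq:lineshape} gives
\begin{equation}
\Delta\sigma_{t\bar th}=\big(-3.20\,C_{tB}-2.50\,C_{tW}+386\,C_{tB}^2+258\,C_{tW}^2+282\,C_{tB}C_{tW}\big)~\text{fb}.
\label{eq:rate}
\end{equation}
Table~VI of Ref.~\cite{HLW} includes masses, acceptance cuts and initial-state radiation. It implies the magnitudes 3.4, 2.3, 372 and 246 for the first four coefficients, all within 10\% of ours. The linear terms have the opposite sign there because the covariant derivative does. The same table gives 149~fb for the $C_{tB}^2$ coefficient of $t\bar t$ production, and the peak of Eq.~\eqref{eq:exact} gives 148~fb.

Ref.~\cite{UBL} sets limits at $|S|/\sqrt B=2$, with $\sigma^{\text{SM}}_{t\bar th}=0.053$~fb and an efficiency $K=0.12$ that includes branching ratios. With these inputs Eq.~\eqref{eq:rate} gives $C_{tB}\in[-0.0030,0.0113]$ and $C_{tW}\in[-0.0038,0.0135]$, in agreement with Eq.~\eqref{eq:ubl}. We can thus repeat that analysis at any $K$ and compare methods on equal terms. The intervals are lopsided because $\Delta\sigma_{t\bar th}$ has a second zero, which the rate cannot exclude at any luminosity.

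\subsection{Weighted Lineshapes}
\subsubsection*{Event Samples}
We use events with at most one leptonic $W$ decay, so that momentum conservation fixes the neutrino. From Ref.~\cite{UBL} we take the factors $0.68\times0.81=0.55$ for a hadronic top and $0.53\times0.75=0.40$ for $h\to b\bar b$. Each is a branching ratio times a tagging efficiency. We extend this prescription by assuming $0.21\times0.81=0.17$ for a leptonic top, $0.68\times0.75=0.51$ for a hadronic $W$ or $Z$, and $0.21$ for a leptonic $W$. As in the single-top analysis of Ref.~\cite{UBL}, no factor is applied to the isolated $b$ jet.

This gives four samples, with efficiencies
\begin{equation}
t\bar th:\ 0.195,\qquad t\bar tZ:\ 0.25,\qquad tbW\ (1\ell):\ 0.20,\qquad tbW\ (0\ell):\ 0.28 .
\end{equation}
Our benchmark is a common value $K=0.2$. We also give results with every sample reduced to $K=0.12$.

\subsubsection*{Weights and Moments}
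Each event receives a weight
\begin{equation}
f=r\bar r\,\alpha(z)\,\beta(w),\qquad w=\tfrac12(1+\cos\theta).
\label{eq:weight}
\end{equation}
Here $\theta$ is the angle between the boson and the $\mu^-$ beam, or the $\mu^+$ beam if the boson is a $W^-$. Thus $u=w$ for $\chi=R$ and $u=\bar w$ for $\chi=L$. Our five choices are listed in Tab.~\ref{tab:moments}. They vanish when any pair mass does, and in the directions of collinear initial-state emission. This suppresses the resonance and the other regions where the massless limit fails. Only $W_2$ needs the $W$ charge, so it is used in the one-lepton sample alone.

For $W$ and $Z$ bosons we multiply $f$ by $\frac54\sin^2\theta^*$, where $\theta^*$ is the helicity angle of the decay. The longitudinal distribution is $\frac34\sin^2\theta^*$, for which this factor has mean 1 and mean square $15/14$. The even part of the transverse distribution is $\frac38(1+\cos^2\theta^*)$, for which the mean square is $5/7$. Different helicities do not interfere once the decay azimuths are integrated.

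A moment is the sum of $f$ over a sample. For Poisson statistics its mean is $K\mathcal L\int f\,d\sigma$, and the covariance of two moments is $K\mathcal L\int ff'\,d\sigma$. With the entries of Eq.~\eqref{eq:numbers}, the shift of the mean and the SM covariance are
\begin{equation}
\Delta=\frac{n_0}{60}\sum_\chi\big[-\ell_1(G_t+G_q)\,\text{Re}\,\delta+\ell_2|\delta|^2\big],\qquad
\text{Cov}=\frac{n_0}{8!}\,V,
\label{eq:moments}
\end{equation}
where $n_0=g^4K\mathcal L/(256\pi^3s)=865.3\,K$. The constants $\ell_1$, $\ell_2$ and $V$ are computed in Appendix~\ref{app:int}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c||c|c||c|c|c|}
\hline
Moment & $\alpha$ & $\beta$ & $\ell_1$ & $105\,\ell_2$ & $V_S$ & $V_T$ & $V$\\\hline\hline
$h_1$ & $x^2z$ & 1 & 1 & 55 & 2.9875 & -- & 2.9875\\
$h_2$ & $xz^2$ & 1 & $2/3$ & 43 & 1.5375 & -- & 1.5375\\
$Z$ & $x^2z$ & $w\bar w$ & $3/20$ & 8.6 & 0.0975 & 0.2057 & 0.2514\\
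$W_1$ & $x^2z$ & $w\bar w$ & $3/20$ & 8.6 & 0.1175 & 0.3685 & 0.3891\\
$W_2$ & $x^2z$ & $w^2$ & $3/5;\ 1/10$ & $27.9;\ 9.9$ & 0.5905 & 0.5807 & 1.0475\\\hline
$h_1,h_2$ & & & & & 1.6225 & -- & 1.6225\\
$W_1,W_2$ & & & & & 0.1729 & 0.2816 & 0.3864\\\hline
\end{tabular}
\caption{Weights and constants of Eq.~\eqref{eq:moments}. Paired entries refer to $\chi=R;L$. The last two rows are off-diagonal covariances. For gauge bosons $V=\frac{15}{14}V_S+\frac57V_T$. The $W$ entries are per charge and per sample.}
\label{tab:moments}
\end{table}

\subsubsection*{Bounds from the Tail}
We take $\chi^2=\Delta^T\text{Cov}^{-1}\Delta\le4$ as the expected 95\% CL region. By the Cauchy--Schwarz inequality, $\sqrt{\chi^2}$ is the significance of the best linear combination of moments, which is itself a single weighted count. The criterion is therefore that of Refs.~\cite{HLW,UBL}, applied to weighted events.

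The covariance becomes diagonal if we replace $h_2$ by $h_2-0.5431\,h_1$ and $W_2$ by $W_2-0.9930\,W_1$. With $A=\frac14c_B+\frac38c_+$ and $R=c_B^2+c_+^2$, we obtain
\begin{align}
\frac{\chi^2}{9692\,K}={}&\frac{(A-0.5238R)^2}{2.9875}+\frac{(0.1236A-0.1250R)^2}{0.6563}+\frac{(0.15A-0.0819R)^2}{0.2514}\nonumber\\
&+4\,\frac{\big[0.0375\,c_B-0.01875\,c_--0.0819\,(c_B^2+c_-^2)\big]^2}{0.3891}\nonumber\\
&+2\,\frac{\big[0.1128\,c_B+0.0061\,c_--0.1844\,c_B^2-0.0130\,c_-^2\big]^2}{0.6638}.
\label{eq:chi2}
\end{align}
The factors 4 and 2 count $W$ charges and samples. Along the three directions of interest, evaluated before rounding,
\begin{equation}
\frac{\chi^2}{9692\,K}=
\begin{cases}
c_B^2\,(0.13421-0.46113\,c_B+0.43625\,c_B^2) & C_{tB}\text{ only},\\
c_W^2\,(0.016664-0.027114\,c_W+0.013239\,c_W^2) & C_{tW}\text{ only},\\
c_B^2\,(0.32980-1.37088\,c_B+1.47731\,c_B^2) & C_{tB}=C_{tW}=C_{tX}.
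\end{cases}
\label{eq:quartics}
\end{equation}
The solutions of $\chi^2\le4$ are collected in Tab.~\ref{tab:bounds}.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c||c|c|c|}
\hline
Observable & $K$ & $C_{tB}$ & $C_{tW}$ & $C_{tX}$\\\hline\hline
Lineshape~\cite{ENS} & & & & $(-200,180)$\\
$t\bar t$ rate~\cite{ENS} & & $(-20,30)$ & $(-20,50)$ & \\
$t\bar th$ rate~\cite{UBL} & 0.12 & $[-3,11]$ & $[-4,13]$ & \\\hline
$t\bar th$ rate, Eq.~\eqref{eq:rate} & 0.12 & $[-3.0,11.3]$ & $[-3.8,13.5]$ & $[-1.8,8.0]$\\
Tail moments & 0.12 & $[-1.5,6.2]$ & $[-2.3,7.1]$ & $[-1.0,1.7]\cup[4.4,5.9]$\\\hline
$t\bar th$ rate, Eq.~\eqref{eq:rate} & 0.2 & $[-2.5,10.8]$ & $[-3.1,12.8]$ & $[-1.5,7.6]$\\
Tail moments & 0.2 & $[-1.2,2.1]$ & $[-1.8,4.6]$ & $[-0.8,1.2]$\\\hline
$t\bar th$ rate, linear & 0.2 & $\pm3.2$ & $\pm4.1$ & $\pm1.8$\\
Tail moments, linear & 0.2 & $\pm1.5$ & $\pm2.3$ & $\pm0.94$\\\hline
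\end{tabular}
\caption{Projected one-parameter 95\% CL intervals in units of $10^{-3}~\text{TeV}^{-2}$, for $10~\text{ab}^{-1}$ at 10~TeV. The first two rows include a 10\% uncertainty as defined in Ref.~\cite{ENS}; the others are statistical. The last two rows keep only the interference with the SM.}
\label{tab:bounds}
\end{table}

At $K=0.2$ the interval for $C_{tX}$ is about 190 times narrower than Eq.~\eqref{eq:ens}. Much of this factor comes from energy growth that the $t\bar th$ rate already uses, so that rate is the more demanding comparison. At equal efficiency our intervals are narrower by factors of 4.0 for $C_{tB}$, 2.5 for $C_{tW}$ and 4.5 for $C_{tX}$. At $K=0.12$ the gain is 1.8 for both individual coefficients.

If only the interference is kept, the gains are 2.2, 1.8 and 1.9, independently of $K\mathcal L$. They are equivalent to three to five times more luminosity. For purely imaginary coefficients only the last terms of Eq.~\eqref{eq:quartics} remain. At $K=0.2$ they give $|\text{Im}\,C_{tB}|<0.0031$ and $|\text{Im}\,C_{tW}|<0.0041$, compared with 0.0052 and 0.0063 from the rate.

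\subsubsection*{Limitations}
The upper edges are less stable than the lower ones. Near $\delta=2y(G_t+G_q)$, the amplitude $H_+$ at $r=\frac12$ is minus its SM value, and the rates are close to SM-like. Equation~\eqref{eq:numbers} shows that this happens in all channels together at $(c_B,c_W)=(\frac12,1)$. At $K=0.2$ the $\chi^2$ accordingly has secondary minima, of height 5.9 along $C_{tB}$ and 4.7 along $C_{tX}$. They fall below 4 for $K<0.14$ and $K<0.17$ respectively, which explains the $K=0.12$ row of Tab.~\ref{tab:bounds}.

Mass corrections are of relative order $m_t^2/s_{ij}$. We expect the largest to be soft Higgs emission from the massive tops, which in the eikonal approximation adds $2y^2m_t^2(G_t^2+G_q^2)/(s\,x^2r^2\bar r^2)$ to Eq.~\eqref{eq:dalitz}. This raises the first two denominators of Eq.~\eqref{eq:chi2} by about 2\% and 10\%, and lowers the minimum of 4.7 to about 4.5. Such corrections are eleven times larger at 3~TeV, so we quote no bounds at that energy.

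Like Refs.~\cite{HLW,UBL}, we use tree-level amplitudes, Gaussian statistical errors and constant tagging efficiencies, and we omit reducible backgrounds. The moment $h_1$ has the relative fluctuation of about 35 unweighted events at $K=0.2$. We do not model the $10^\circ$ beam holes, which cover 1.5\% of the solid angle. A normalisation error common to the whole lineshape, as assumed in Ref.~\cite{ENS}, would be fixed to about 1\% by the roughly $10^4$ events in the peak. Errors specific to the tail would not, and the $tbW$ prediction must be controlled to a few per cent. An analysis of data will therefore need radiative corrections, which are large at this energy~\cite{CGRRW}.

All our tail intervals satisfy $|C|s<1$. Dimension-eight interference is omitted, although it is formally of the same order as the quadratic terms. The linear rows of Tab.~\ref{tab:bounds} give the comparison at strict dimension six.

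\section{Conclusions}
\label{sec:conc}
The momentum dependence of the top width has a gauge-invariant consequence. When the top is produced by the hypercharge dipole, the running width multiplies the lineshape, Eq.~\eqref{eq:exact}, and at 10~TeV it moves most of the rate far above the resonance. We have obtained this tail in closed form for both electroweak dipoles in the $bW$, $tZ$ and $th$ channels, together with its irreducible backgrounds, in Eqs.~\eqref{eq:amp} and~\eqref{eq:rhoT}. The integrated results agree with the published $t\bar t$ and $t\bar th$ coefficients.

Five weighted moments tighten the lineshape bound of Ref.~\cite{ENS} by about two orders of magnitude. They also improve on the $t\bar th$ rate of Refs.~\cite{HLW,UBL} under equal assumptions. The gain is about two at linear order. With quadratic terms included, it ranges from 1.8 to 4 for the individual coefficients, depending on the efficiency. The method gives no separate bound on $C_{tG}$ or $C_{t\phi}$. We have not used the top spins or the azimuth $\psi$, and Eq.~\eqref{eq:amp} contains the helicity and angular information needed to add them.

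\appendix
\section{Helicity amplitudes}
\label{app:amp}
We use $s_{ab}=\langle ab\rangle[ba]$ and $L^\mu=\langle j|\gamma^\mu|k]$, so that $\slashed L=2(|k]\langle j|+|j\rangle[k|)$. With $[ab]=\sqrt s\,(\lambda_a^1\lambda_b^2-\lambda_a^2\lambda_b^1)$ and $\langle ab\rangle=[ba]^*$, the kinematics of Section~\ref{sec:shape} is realised by
\begin{equation}
\begin{gathered}
\lambda_1=(-\sqrt{zr},\sqrt{\bar r}),\qquad\lambda_2=(-\sqrt{z\bar r},-\sqrt r),\qquad\lambda_3=(\sqrt x,0),\\
\lambda_j=(\sqrt u\,e^{-i\psi/2},\sqrt{\bar u}\,e^{i\psi/2}),\qquad\lambda_k=(-\sqrt{\bar u}\,e^{-i\psi/2},\sqrt u\,e^{i\psi/2}).
\end{gathered}
\label{eq:spinors}
\end{equation}
Momentum is conserved because $\sum\lambda\lambda^\dagger$ is the unit matrix for both the initial and the final state.

\subsubsection*{Scalar emission}
The muons annihilate into $B$ or $W^3$. This boson attaches to the $t_R$ line, the $q$ line, the scalar or the dipole vertex. The charge of the outgoing scalar is that of $t_R$ minus that of $q$, so its diagram carries the factor $G_t-G_q$. Since $P\cdot L=0$, the dipole vertex is $2C\slashed P\slashed L$. The four diagrams sum to
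\begin{equation}
\mathcal M=\frac ys\,(G_tT_t+G_qT_q)-\frac{2\delta}{s^2}\,T_D,
\end{equation}
with
\begin{align}
T_t&=\frac{\langle1|\slashed p_3\slashed L|2\rangle}{s_{13}}+\frac{2p_3\cdot L\,\langle12\rangle}{s_{12}}
=2[3k]\Big(\frac{\langle j2\rangle}{[31]}+\frac{\langle j3\rangle}{[21]}\Big)
=\frac{2\langle jk\rangle[3k][k1]}{[31][21]},\nonumber\\
T_q&=-\frac{\langle1|\slashed L\slashed p_3|2\rangle}{s_{23}}-\frac{2p_3\cdot L\,\langle12\rangle}{s_{12}}
=-2[3k]\Big(\frac{\langle j1\rangle}{[23]}+\frac{\langle j3\rangle}{[21]}\Big)
=\frac{2\langle jk\rangle[3k][k2]}{[23][21]},\nonumber\\
T_D&=\langle1|\slashed P\slashed L|2\rangle=2\langle1j\rangle[jk]\langle j2\rangle .
\end{align}
The last step in each of the first two lines uses momentum conservation. Inserting Eq.~\eqref{eq:spinors},
\begin{equation}
\begin{gathered}
\frac{T_t}{2\sqrt s}=ue^{i\psi}\sqrt{\frac r{\bar r}}-\sqrt{\frac{u\bar u}z},\qquad
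\frac{T_q}{2\sqrt s}=ue^{i\psi}\sqrt{\frac{\bar r}r}+\sqrt{\frac{u\bar u}z},\\
\frac{T_D}{2s^{3/2}}=\sqrt{r\bar r}\,\big(ue^{i\psi}-z\bar ue^{-i\psi}\big)+\sqrt{zu\bar u}\,(r-\bar r).
\end{gathered}
\end{equation}
This is Eq.~\eqref{eq:amp}.

\subsubsection*{Transverse emission}
Tree amplitudes with two distinct massless fermion lines and one gauge boson factorise exactly into a Born-like term and an eikonal sum~\cite{Berends,MP}. For a left-handed quark line the two boson helicities give, up to phases,
\begin{equation}
\frac{2\sqrt2\,\langle1j\rangle^2}{\langle jk\rangle\langle12\rangle}\sum_ie_i\frac{\langle in\rangle}{\langle i3\rangle\langle3n\rangle},\qquad
\frac{2\sqrt2\,[2k]^2}{[jk][12]}\sum_ie_i\frac{[in]}{[i3][3n]}.
\end{equation}
These expressions include the triple gauge vertex. The reference spinor $n$ is arbitrary because $\sum_ie_i=0$. For $\lambda_n=(0,1)$ both sums have modulus $|F|/(x\sqrt s)$, where
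\begin{equation}
F=\sum_ie_i\frac{\lambda_i^1}{\lambda_i^2}=F_1+F_2\,e^{-i\psi},\qquad F_1=\sqrt{\frac z{r\bar r}}\,\Phi,\qquad F_2=\frac{\Psi}{\sqrt{u\bar u}}.
\end{equation}
Furthermore $s_{1j}/s=p+\kappa\cos\psi$ and $s_{2k}/s=p'+\kappa\cos\psi$, with
\[
p=u\bar r+z\bar ur,\qquad p'=\bar ur+zu\bar r,\qquad\kappa=2\sqrt{z\,u\bar u\,r\bar r}.
\]
The average over $\psi$ then gives
\begin{equation}
\rho_T=\frac6{zx^2}\Big[(p^2+p'^2+\kappa^2)(F_1^2+F_2^2)+2\kappa(p+p')F_1F_2\Big],
\end{equation}
which is Eq.~\eqref{eq:rhoT}.

\section{Phase-space integrals}
\label{app:int}
Every integral below reduces to $\int_0^1dr\,r^m\bar r^n=m!\,n!/(m+n+1)!$. The couplings $G$ are in units of $g^2$, and $y=1$.

Integrating the weight~\eqref{eq:weight} against the dipole terms of Eq.~\eqref{eq:rhoS} over $r$ gives
\begin{equation}
\ell_1=60\int dz\,du\;x\alpha\beta\,u^2,\qquad
\ell_2=24\int dz\,du\;x\alpha\beta\,(u^2+z\,u\bar u+z^2\bar u^2).
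\end{equation}
The SM term, integrated against two weights, gives
\begin{equation}
V_S=8!\sum_\chi\int dz\,du\;x\,\alpha\alpha'\beta\beta'\Big[\frac{3G_t^2+3G_q^2+4G_tG_q}{20}\,u^2+\frac{(G_t-G_q)^2}{10z}\,u\bar u\Big].
\end{equation}
For the Higgs moments, define $U=\sum_\chi(12G_t^2+12G_q^2+16G_tG_q)=2.1375$ and $U'=16\sum_\chi(G_t-G_q)^2=0.85$. The entries $h_1h_1$, $h_1h_2$ and $h_2h_2$ are then $U+U'$, $\frac35U+\frac25U'$ and $\frac35U+\frac3{10}U'$. The $Z$ entry is $\frac1{35}U+\frac3{70}U'$. For the $W$ moments,
\begin{equation}
V_S=\int dw\,\beta\beta'\,\big(2.01\,w^2+12.3\,w\bar w+1.1025\,\bar w^2\big).
\end{equation}

All gauge boson weights have $\alpha=x^2z$. We use $840\int dz\,x^3z^n=42,\,14,\,6,\,3$ for $n=1,2,3,4$ in Eq.~\eqref{eq:rhoT} and find
\begin{equation}
\begin{split}
V_T=288\sum\int dr\,du\,\beta\beta'\Big\{&r\bar r\,\Phi^2\big[17(\bar u^2r^2+u^2\bar r^2)+48\,u\bar u\,r\bar r\big]\\
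&+\frac{r^2\bar r^2\Psi^2}{u\bar u}\big[48(\bar u^2r^2+u^2\bar r^2)+112\,u\bar u\,r\bar r\big]\\
&+80\,r^2\bar r^2(\bar ur+u\bar r)\,\Phi\Psi\Big\},
\end{split}
\end{equation}
where the sum runs over chiralities.

For the $Z$ boson, $26a=9,-4,-7,6$ for $t_L,t_R,\mu_L,\mu_R$, and $g_Z^2=0.546$. With Eq.~\eqref{eq:eZ} and $\beta=u\bar u$,
\begin{equation}
V_T=\frac{288\,g_Z^2}{3150}\sum G^2\big(87a_t^2+228a_\mu^2+140|a_ta_\mu|\big)=0.2057 .
\end{equation}
Here $26^2\sum G^2(a_t^2,a_\mu^2,|a_ta_\mu|)=(7.128,\,5.726,\,6.139)$.

For the $W$ boson, Eq.~\eqref{eq:eW} gives $(\Phi,\Psi)=\frac g{\sqrt2}(0.275\,r-0.225\,\bar r,\ 0.5\,u)$ for $\chi=L$ and $\frac g{\sqrt2}(0.05,\,0)$ for $\chi=R$. The $r$ integral of the braces is $g^2/1680$ times
\begin{align}
\chi=L:&\quad14.04625\,\bar u^2+142.84\,u\bar u+170.09625\,u^2+96\,u^3/\bar u,\nonumber\\
\chi=R:&\quad1.785\,(u^2+\bar u^2)+3.36\,u\bar u .
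\end{align}
Setting $u=\bar w$ in the first line and $u=w$ in the second,
\begin{equation}
V_T=0.072\int dw\,\beta\beta'\Big(15.83125\,w^2+146.2\,w\bar w+171.88125\,\bar w^2+96\,\frac{\bar w^3}w\Big).
\end{equation}
This yields the remaining entries of Tab.~\ref{tab:moments}.

\end{document}
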